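\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\UC}{\mathsf{UC}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\WCWO}{\mathsf{WCWO}}
\newcommand{\KDT}{\mathsf{KDT}}
\newcommand{\KDTF}{\mathsf{KDT}_{\mathrm{forest}}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\WQO}{\mathsf{WQO}}
\newcommand{\NDS}{\mathsf{NDS}}
\newcommand{\NIAC}{\mathsf{NIAC}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
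\newcommand{\KB}{\mathrm{KB}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\some}{\mathrm{some}}
\newcommand{\M}{\mathcal{M}}

\title[Weihrauch degrees of theorems around $\ATR_0$]{The Weihrauch degrees of K\"onig's duality theorem and of Fra\"iss\'e's conjecture for well-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Weihrauch degrees of two theorems which Goh classified up to arithmetic reductions. First we show that Fra\"iss\'e's conjecture for well-orderings, and each of its two halves (no infinite descending sequence, no infinite antichain), is Weihrauch equivalent to the problem $\ATR$ of iterating the Turing jump along a well-ordering. We then show that K\"onig's duality theorem for countable bipartite graphs is Weihrauch equivalent to $\Lim \ast \ATR_2$, that is, to the two-sided version of $\ATR$ followed by one Turing jump. In particular, $\ATR_2$ is Weihrauch reducible to K\"onig's duality theorem. The jump cannot be omitted, even if one allows nonuniform reductions and infinitely many parallel applications of $\ATR_2$. In the same sense, finding K\"onig covers of bipartite graphs is exactly one jump harder than finding K\"onig covers of forests.
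\end{abstract}

\maketitle

\section{Introduction}

Every countable bipartite graph has a matching and a vertex cover such that the cover consists of one endpoint from each edge of the matching. Exactly how much computational power does it take to find them? Every infinite sequence of well-orderings has a term which embeds into another term. Is it any easier to find such an embedding than to compare two well-orderings which someone else has picked?

Both theorems are equivalent to $\ATR_0$ in reverse mathematics. For the first, K\"onig's duality theorem, this is due to Aharoni, Magidor, Shore \cite{ams92} and Simpson \cite{sim94}. The second is a fragment of Fra\"iss\'e's conjecture, studied by Shore \cite{shore93}. Weihrauch reducibility gives a finer scale, on which theorems at this level are spread over several degrees (Kihara, Marcone, Pauly \cite{kmp}). Two reference points are the problem $\ATR$, which asks for the jump hierarchy on a given well-ordering, and its two-sided version $\ATR_2$, which asks for either a jump hierarchy on a given linear ordering or a descending sequence in it.

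Goh \cite{goh19,goh20} proved that $\ATR$ is Weihrauch equivalent to the problem $\WCWO$ of finding an embedding between two given well-orderings. He also considered three problems $\WQO_\WO$, $\NDS_\WO$ and $\NIAC_\WO$ in which the solver may pick the two well-orderings from an infinite sequence (Definition \ref{defn:fraisse}). He reduced $\ATR$ to each of them followed by an application of closed choice on $\N$, and left open whether that last step is needed. Our first result removes it:
\begin{quote}
Each of $\WQO_\WO$, $\NDS_\WO$ and $\NIAC_\WO$ is Weihrauch equivalent to $\ATR$ (Theorem \ref{thm:fraisse}).
\end{quote}
Since $\NIAC_\WO$ trivially reduces to $\WCWO$, this contains Goh's theorem on $\WCWO$.

Most of this paper concerns the problem $\KDT$ corresponding to K\"onig's duality theorem. Goh \cite[Theorems 9.25 and 9.27]{goh19} showed that $\ATR_2$ reduces to $\KDT$ followed by one $\Sigma^0_1$ question, and that $\KDT$ reduces to $\ATR_2$ with the help of some finite number of Turing jumps. Suzuki and Yokoyama \cite{sy} later proved that $\ATR_2$ is not parallelizable. As $\KDT$ is parallelizable, the two problems are not Weihrauch equivalent. This left open the degree of $\KDT$, and even whether it lies above $\ATR_2$. We sharpen both of Goh's bounds until they meet:
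\begin{quote}
$\KDT$ is Weihrauch equivalent to $\Lim \ast \ATR_2$, i.e., to one application of $\ATR_2$ followed by one Turing jump (Theorem \ref{thm:main}).
\end{quote}
The jump is essential, and so is the use of graphs with cycles:
\begin{quote}
$\KDT$ is not computably reducible to the parallelization of $\ATR_2$, nor to its own restriction to forests (Theorem \ref{thm:separation}). It is Weihrauch equivalent to either of these followed by one jump (Theorems \ref{thm:main} and \ref{thm:forest}).
\end{quote}

The lower bounds in \cite{ams92} and \cite{goh19} use only forests, so we need a different coding. We show that a K\"onig cover can evaluate any infinite monotone circuit whose gates are numbered so that each gate precedes its inputs. In such a circuit a gate may be read more than once, and this allows the circuit to test its own consistency. For the upper bound we rearrange Simpson's proof so that each step asks only a $\Sigma^1_1$ question about an $\omega$-model of $\Sigma^1_1$-$\AC$. The resulting reductions form a cycle
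\[ \Lim \ast \ATR_2 \leq_W \PH \leq_W \CUT \leq_W \KDT \leq_W \PH \leq_W \Lim \ast \ATR_2, \]
where $\PH$ and $\CUT$ are auxiliary problems defined in section \ref{section:cuts}.

\section{Background}

\subsection{Orderings and trees}

Linear orderings and graphs have domains contained in $\N$, and are given by the characteristic functions of their domains and relations. Sums and products of orderings are computable operations. We write $\otp(L)$ for the ordertype of a well-ordering $L$. Descending sequences are infinite and strictly descending, unless they are called finite.

A \emph{tree} is a nonempty prefix-closed subset of $\N^{<\N}$. In a well-founded tree, the rank of a node is the supremum of $\rk(\tau)+1$ over its children $\tau$, and $\rk(T)$ is the rank of the root. We put $\rk(T) = \infty$ if $T$ is ill-founded. The product $S \otimes T$ consists of the pairs of nodes of equal length, coded coordinatewise. It satisfies
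\[ \rk(S \otimes T) = \min\{\rk(S),\rk(T)\}. \]
In the Kleene-Brouwer ordering $\KB(T)$, a node lies below $\sigma$ if it properly extends $\sigma$ or branches off to the left of $\sigma$. Any descending sequence in $\KB(T)$ converges pointwise to a path on $T$ (see the proof of \cite[Lemma V.1.3]{sim_book}).

\subsection{Weihrauch reducibility}

Our reference is Brattka, Gherardi, Pauly \cite{bgp}. We identify instances and solutions with their names. For problems $P$ and $Q$, we write $P \leq_W Q$ if there are Turing functionals $\Phi$ and $\Psi$ such that for each $P$-instance $x$, $\Phi(x)$ is a $Q$-instance, and $\Psi(x \oplus y)$ solves $x$ whenever $y$ solves $\Phi(x)$. If $\Phi$ may depend on $x$, and $\Psi$ on $x$ and $y$, we obtain \emph{computable reducibility}, written $\leq_c$. The \emph{parallelization} $\widehat{P}$ asks for solutions to all terms of a sequence of $P$-instances. The \emph{compositional product} $Q \ast P$ corresponds to applying $P$ and then $Q$, with computable steps before, between and after.

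The problem $\LPO$ answers one $\Sigma^0_1$ question about its input. The problem $\UC_{\N^\N}$ asks for the path on a tree which has exactly one path. The problem $\Lim$ asks for the limit of a convergent sequence in $\N^\N$, and is equivalent to the Turing jump operator. Thus $\Lim \ast P$ is the degree of the following problem: given a set $p$ and a $P$-instance $x$, produce $(p \oplus x \oplus y)'$ for some solution $y$ to $x$.

\subsection{Hierarchies}

Let $L$ be a linear ordering. We identify a sequence of sets $H = \langle H_a \rangle_{a \in L}$ with $\{\langle a,n \rangle: a \in L, n \in H_a\}$, and write $H_{<b}$ for $\langle H_a \rangle_{a <_L b}$. If $L$ has a least element (or is empty), then $H$ is a \emph{jump hierarchy starting with $A$} if $H_b = A$ when $b$ is least, and $H_b = (H_{<b})'$ for all other $b \in L$.

\begin{defn}[\cite{goh19}]
The problem $\ATR$ takes a well-ordering $L$ and a set $A$ to the jump hierarchy on $L$ starting with $A$. The problem $\ATR_2$ takes a linear ordering $L$ and a set $A$ to either a jump hierarchy on $L$ starting with $A$ or a descending sequence in $L$.
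\end{defn}

Whenever a problem has two kinds of solution, a solution includes a bit telling its kind. We will use the equivalence $\ATR \equiv_W \UC_{\N^\N}$ from \cite{kmp}.

Given an arithmetical formula $\Theta(n,b,Y,A)$, a \emph{$\Theta$-hierarchy on $L$ over $A$} is a sequence $H$ such that
\[ H_b = \{n: \Theta(n,b,H_{<b},A)\} \quad \text{for all } b \in L. \]

\begin{prop}[Goh {\cite[Proposition 8.9]{goh19}}] \label{prop:theta}
The following problem is Weihrauch equivalent to $\ATR_2$: given $(L,A,\Theta)$, produce a $\Theta$-hierarchy on $L$ over $A$ or a descending sequence in $L$.\footnote{In \cite{goh19}, $\Theta$ does not mention $b$. This makes no difference. If we add $L$ to the parameter and put a marker into every column, then $b$ is the least element of $L$ whose column in $H_{<b}$ is empty.}
\end{prop}

\section{Reducing $\ATR$ to Fra\"iss\'e's conjecture for well-orderings}

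\begin{defn}[\cite{goh19}] \label{defn:fraisse}
Each of the following problems is given a sequence $\langle N_j \rangle_j$ of well-orderings.
\begin{itemize}
\item $\WQO_\WO$ asks for $j < k$ and an embedding of $N_j$ into $N_k$.
\item $\NDS_\WO$ asks for the same, but is also given embeddings of $N_{j+1}$ into $N_j$ for all $j$.
\item $\NIAC_\WO$ asks for $j \neq k$ and an embedding of $N_j$ into $N_k$.
\end{itemize}
\end{defn}

All three are Weihrauch reducible to $\ATR$ \cite[Propositions 4.4 and 4.5]{goh19}. For the converse we follow the plan of Shore \cite{shore93} and Goh: each $N_j$ will be an $\omega$-sum of blocks, and iterating the action of an embedding on the blocks will produce a fast-growing function. In Goh's reduction the iteration has to begin at a sufficiently late block, and closed choice on $\N$ is used to find one. We will choose the ordertypes of the blocks so that the iteration can begin anywhere.

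We need two coding lemmas. The first is from Greenberg and Montalb\'an \cite{gm08}.

\begin{lem} \label{lem:power}
From a well-founded tree $T$ we can uniformly compute a well-ordering of type $\omega^{\rk(T)}$.
\end{lem}
\begin{proof}
The tree $T \otimes \N^{<\N}$ has the same rank as $T$, and any rank which occurs among the children of one of its nodes occurs there infinitely often. We show by induction that the proper extensions of a node of rank $\gamma > 0$ have Kleene-Brouwer ordertype $\omega^\gamma$. This ordertype is an $\omega$-sum, in which a child $\tau$ contributes $1$ if it is a leaf and $\omega^{\rk(\tau)}+1$ otherwise. Each term is less than $\omega^\gamma$, so the sum is at most $\omega^\gamma$. The sum is at least $\omega^{\rk(\tau)+1}$ for each child $\tau$, so it equals $\omega^\gamma$. Now take $\KB(T \otimes \N^{<\N})$ and move the root to the front.
\end{proof}

The second is a variant of a theorem of Chen \cite{chen78} and of \cite[Theorem 5.8]{goh19}. We need a wide gap between the two cases.

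\begin{lem} \label{lem:gap}
Suppose we are given trees $\langle S^0_e,S^1_e \rangle_e$ such that for each $e$, exactly one of $S^0_e$ and $S^1_e$ is ill-founded. Then we can uniformly compute nonempty well-orderings $\langle K_e \rangle_e$ such that for some ordinal $\beta$ and all $e$:
\begin{itemize}
\item if $S^1_e$ is ill-founded, then $\otp(K_e) = \omega^{\beta+\omega}$;
\item otherwise, $\otp(K_e) < \omega^\beta$.
\end{itemize}
\end{lem}
\begin{proof}
Form a tree $B$ by attaching the well-founded trees $S^0_e \otimes S^1_e$ to a new root, and let $\beta = \rk(B)$. If $S^1_e$ is well-founded, then $\rk(S^1_e) = \rk(S^0_e \otimes S^1_e) < \beta$. Form $B^+$ by attaching to a new root a path of each finite length, with a copy of $B$ at its end. Then $\rk(B^+) = \beta+\omega$. Obtain $K_e$ by applying Lemma \ref{lem:power} to $B^+ \otimes S^1_e$.
\end{proof}

\begin{thm} \label{thm:fraisse}
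$\NDS_\WO \equiv_W \NIAC_\WO \equiv_W \WQO_\WO \equiv_W \ATR$.
\end{thm}
\begin{proof}
It suffices to reduce $\UC_{\N^\N}$ to $\NDS_\WO$ and to $\NIAC_\WO$. Let $T$ be a tree with a unique path $p$. Define $f(i) = \sum_{m \leq i} (p(m)+1)$, and let $n^+$ denote the least value of $f$ which is greater than $n$.

Since $f(n) > n$, the number $n^+$ can be calculated from $p\restriction(n+1)$. Let $S^1_{n,t}$ consist of the nodes of $T$ of length at most $n$, together with the longer nodes for which this calculation gives a result $\geq t$. Define $S^0_{n,t}$ in the same way with $< t$. Exactly one of these trees is ill-founded. Lemma \ref{lem:gap} gives nonempty well-orderings $K_{n,t}$ and an ordinal $\beta$ such that, with $\mu = \omega^{\beta+\omega}$,
\[ \otp(K_{n,t}) = \mu \text{ if } t \leq n^+, \qquad \otp(K_{n,t}) < \omega^\beta \text{ if } t > n^+. \]

For the forward functional, view each $\omega^m$ as an initial segment of the usual computable copy of $\omega^\omega$, and define
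\[ L_{j,n} = \sum_{t \geq n} K_{n,t} \cdot \omega^{t-j} \quad (j \leq n), \qquad N_j = \sum_{n \geq j} L_{j,n}. \]
Formally, $N_j$ is the set of $(n,t,\xi,x)$ with $j \leq n \leq t$, $\xi < \omega^{t-j}$ and $x \in K_{n,t}$, ordered lexicographically. Thus $N_{j+1} \subseteq N_j$, and $\langle N_j \rangle_j$ with the inclusion maps is an $\NDS_\WO$-instance. We call $L_{j,n}$ \emph{block $n$} of $N_j$.

The summands of $L_{j,n}$ with $t \leq n^+$ have type $\mu \cdot \omega^{t-j}$. Each later summand has type at most $\omega^{\beta+(t-j)} < \mu$, so the later summands together have type at most $\mu$. Therefore
\begin{equation} \label{eq:block}
\mu \cdot \omega^{n^+-j} \leq \otp(L_{j,n}) < \mu \cdot \omega^{n^+-j+1}.
\end{equation}

For the backward functional, suppose that $j < k$ and $F$ embeds $N_j$ into $N_k$. For $n \geq j$, find an element of block $n+1$ of $N_j$, and let $g(n)$ be the number of the block of $N_k$ which contains its image. Then $F$ embeds $L_{j,n}$ into $\sum_{k \leq m \leq g(n)} L_{k,m}$.

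We claim that $g(n) \geq n^+$. Otherwise $m^+ \leq n^+$ for all $m \leq g(n)$. By \eqref{eq:block}, each $L_{k,m}$ in the above sum then has type less than $\mu \cdot \omega^{n^+-k+1} \leq \mu \cdot \omega^{n^+-j}$. The latter ordinal is a power of $\omega$, so the finite sum also has type less than it. This contradicts the lower bound on $\otp(L_{j,n})$ in \eqref{eq:block}.

Let $h(0) = g(j)$ and $h(i+1) = g(h(i))$. By the claim and induction, $h(i) \geq f(i) > p(i)$ for all $i$. The nodes of $T$ which are bounded by $h$ form a finitely branching tree whose only path is $p$. To compute $p\restriction i$, search for a level $\geq i$ of this tree on which all nodes have the same first $i$ entries. Such a level exists by K\"onig's lemma. This shows that $\UC_{\N^\N} \leq_W \NDS_\WO$.

For $\NIAC_\WO$ we use the instance $\langle N_j + j \rangle_j$, as in \cite{goh19}. By \eqref{eq:block}, every $N_j$ has type $\mu \cdot \omega^\omega$. So if $j \neq k$ and $F$ embeds $N_j+j$ into $N_k+k$, then $j < k$. Each element of $N_j$ has infinitely many elements above it, so $F$ maps $N_j$ into $N_k$ and we can proceed as before.
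\end{proof}

In particular, the problem corresponding to Fra\"iss\'e's conjecture for arbitrary countable linear orderings lies above $\UC_{\N^\N}$. This was also left open in \cite[Section 8]{goh19}.

\section{Hierarchies and cuts} \label{section:cuts}

An \emph{upper cut} of a linear ordering is a nonempty final segment with no least element. It may be the whole ordering. A descending sequence lets us enumerate an upper cut, but need not let us decide membership in one. The following two problems ask for the characteristic function of an upper cut.

\begin{defn}
$\CUT$ is the following problem: given a linear ordering $L$, a set $A$ and an arithmetical formula $\Theta$, produce a $\Theta$-hierarchy on $L$ over $A$ or an upper cut of $L$.
\end{defn}

\begin{defn}
$\PH$ (for ``pseudohierarchy'') is the following problem: given a set $A$ and an arithmetical formula $\Theta$, produce a linear ordering $K$ and sets $H$, $Z$, $U$ such that:
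\begin{itemize}
\item[(P1)] $H$ is a $\Theta$-hierarchy on $K$ over $A$;
\item[(P2)] $Z = (A \oplus K \oplus H)^{(\omega)}$;
\item[(P3)] every nonempty subset of $K$ which is arithmetical in $A \oplus K \oplus H$ has a $<_K$-least element;
\item[(P4)] $U$ is an upper cut of $K$.
\end{itemize}
\end{defn}

When a $\PH$-solution has been fixed, we write $I$ for $K \setminus U$, and we call a set \emph{definable} if it is arithmetical in $A \oplus K \oplus H$. The set $Z$ uniformly decides all arithmetical sentences about $A \oplus K \oplus H$. Although $I$ is not definable, we can answer certain questions about it.

\begin{lem} \label{lem:overspill}
Fix a $\PH$-solution, and let $B \subseteq K$ be definable.
\begin{enumerate}
\item If $U \subseteq B$, then $B$ meets $I$.
\item Using the solution and a definition of $B$, we can uniformly decide whether $B$ meets $I$.
\item $I$ is nonempty and has no greatest element.
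\end{enumerate}
\end{lem}
\begin{proof}
If $U \subseteq B$, then the least element of $B$ cannot lie in $U$. This proves (1). For (2), use $Z$ to decide whether $B$ is empty. If it is not, use $Z$ to find its least element, and check whether that lies in $U$. For (3), apply (1) to $K$ and to $\{b: b >_K a\}$ for $a \in I$.
\end{proof}

\subsection{Reducing $\PH$ to $\Lim \ast \ATR_2$ and to $\CUT$}

We use a tree which searches for hierarchies on its own Kleene-Brouwer ordering. This device comes from the proof of \cite[Theorem 9.27]{goh19}. To save jumps, we make each path carry the $\omega$-jump of its hierarchy, and we ask the oracle about a slightly longer ordering.

\begin{lem} \label{lem:tree}
Given $(A,\Theta)$, we can uniformly compute a tree $T$ with the following property, where $K = \KB(T)$. Uniformly relative to $(A,\Theta)$, each path on $T$ computes a pair $(H,Z)$ satisfying \textup{(P1)--(P3)}, and each such pair computes a path on $T$.
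\end{lem}
\begin{proof}
We assume that a computation of $s$ steps only queries its oracle below $s$. For each $e$, let $T_e$ consist of the sequences $\langle (y_i,s_i) \rangle_{i<m}$ such that $y = \langle y_i \rangle_{i<m}$ is a binary string, and $\Phi_e^{A \oplus y}(i)$ halts within $s_i$ steps whenever $i < m$ and $s_i \leq m$. These trees are uniformly $A$-computable. A set $Y$ is the first coordinate of a path on $T_e$ if and only if $\Phi_e^{A \oplus Y}$ is total, and in that case $A \oplus Y$ uniformly computes such a path.

Consider the statement ``$Y = H \oplus Z$, where (P1)--(P3) hold for $K = \KB(T_e)$''. It is $\Pi^0_2$ in $A \oplus Y$, uniformly in $e$ and $\Theta$. Indeed, (P2) is $\Pi^0_2$. Conditions (P1) and (P3) amount to a computable list of arithmetical sentences about $A \oplus K \oplus H$, so in the presence of (P2) they can be replaced by a $\Pi^0_1$ condition on $Z$. Hence there is a computable function $q$, obtained uniformly from $\Theta$, such that the statement holds if and only if $\Phi_{q(e)}^{A \oplus Y}$ is total. By the recursion theorem we can compute $e$ such that $\Phi_e$ and $\Phi_{q(e)}$ agree on all oracles. Take $T = T_e$.
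\end{proof}

\begin{thm} \label{thm:PH_upper}
$\PH \leq_W \Lim \ast \ATR_2$ and $\PH \leq_W \CUT$. In particular, every pair $(A,\Theta)$ has a $\PH$-solution.
\end{thm}
\begin{proof}
Given $(A,\Theta)$, compute $T$ and $K$ as in Lemma \ref{lem:tree}. It suffices to find a path $P$ on $T$. Such a path gives us $H$ and $Z$, and the nodes of $T$ which lie on $P$ or to the right of $P$ form an upper cut $U$ of $K$ which is computable from $T \oplus P$.

Let $L = K + \omega + 1$. We may assume that the elements of $K$ are coded by even numbers, so that $K$ is literally an initial segment of $L$. Let $\Theta^+$ be a formula with parameter $A \oplus K$ which acts as $\Theta$ at each $b \in K$, and which defines $(A \oplus K \oplus Y)'$ from the preceding columns $Y$ at each new element $b$. We apply either $\CUT$ or the problem in Proposition \ref{prop:theta} to $(L,A \oplus K,\Theta^+)$. There are three kinds of answer.

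\underline{Case 1.} We receive a $\Theta^+$-hierarchy on $L$. Its restriction $H$ to $K$ satisfies (P1). The next $\omega$ columns uniformly compute $Z = (A \oplus K \oplus H)^{(\omega)}$, and the last column uniformly computes $Z'$. Use $Z'$ to decide whether (P3) holds. If it does, Lemma \ref{lem:tree} gives a path on $T$. If not, use $Z$ to find an arithmetical definition of a counterexample to (P3), and then a descending sequence in $K$. Its limit is a path on $T$, which we compute from $Z'$.

\underline{Case 2.} We receive a descending sequence in $L$. After finitely many terms it enters $K$. One application of $\Lim$ then gives a path on $T$.

\underline{Case 3.} We receive an upper cut of $L$. Its intersection $V$ with $K$ is an upper cut of $K$. We compute a path consisting of nodes $\sigma \in V$ such that no node to the left of $\sigma$ lies in $V$. The root is such a node, being the greatest element of $K$. Given such a $\sigma$, some element of $V$ lies below $\sigma$ in $K$, and it must properly extend $\sigma$. As $V$ is a final segment, some child of $\sigma$ lies in $V$. Search for the leftmost such child. The children to its left lie outside $V$, and so do all of their extensions. Hence the construction can continue.

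Only Case 2 uses $\Lim$, and it does not arise for $\CUT$.
\end{proof}

\subsection{Reducing $\Lim \ast \widehat{\ATR_2}$ to $\PH$}

A $\PH$-solution lets us build a descending sequence while controlling its jump, in the manner of the low basis theorem \cite{js72}.

\begin{lem} \label{lem:low}
Given a $\PH$-solution and a definition of a definable set $W$, we can uniformly compute a descending sequence $d$ in $K$ together with $(W \oplus d)'$.
\end{lem}
\begin{proof}
We construct nonempty finite descending sequences $\sigma_0 \prec \sigma_1 \prec \cdots$ with entries in $U$, starting with any $\sigma_0$ of length one. Given $\sigma_e$, let $E$ be the set of last entries of finite descending sequences $\tau \succeq \sigma_e$ in $K$ such that $\Phi_e^{W \oplus \tau}(e)$ halts. Let $B$ be the set of upper bounds of $E$ in $K$. Both sets are definable.

If $E$ is disjoint from $U$, then $U \subseteq B$, so $B$ meets $I$ by Lemma \ref{lem:overspill}(1). Conversely, if $B$ meets $I$, then $E \subseteq I$. So by Lemma \ref{lem:overspill}(2), we can decide whether $E$ meets $U$. If it does, search for a $\tau$ as above whose last entry lies in $U$; then all of its entries do. Otherwise let $\tau = \sigma_e$. Obtain $\sigma_{e+1}$ by appending a smaller element of $U$ to $\tau$.

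Let $d = \bigcup_e \sigma_e$. Since all entries of $d$ lie in $U$, $\Phi_e^{W \oplus d}(e)$ halts if and only if $E$ met $U$ at step $e$.
\end{proof}

\begin{thm} \label{thm:PH_lower}
$\Lim \ast \widehat{\ATR_2} \leq_W \PH$.
\end{thm}
\begin{proof}
We are given a set $p$ and $\ATR_2$-instances $\langle (L_i,A_i) \rangle_i$. Let $A$ be their join. We apply $\PH$ to $A$ and a formula $\Theta$ describing the following recursion.

At stage $b$, for each $i$, let $D_{i,b}$ be the set of elements of $L_i$ which were recorded for $i$ at earlier stages. If $L_i \setminus D_{i,b}$ has no least element, we do nothing for $i$. If it has a least element $x$, we \emph{record} $x$ for $i$, along with the set
\[ X_{i,x} = \begin{cases} A_i & \text{if $x$ is least in $L_i$,} \\ \left(\langle X_{i,y} \rangle_{y <_{L_i} x}\right)' & \text{otherwise.} \end{cases} \]
Formally, recording means putting $\langle i,x,0 \rangle$ and all $\langle i,x,n+1 \rangle$ with $n \in X_{i,x}$ into $H_b$, and the sets $D_{i,b}$ and $X_{i,y}$ are read off the union of the columns of $H_{<b}$.

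Fix a $\PH$-solution. By construction, an element of $L_i$ is recorded at most once, and only after all smaller elements have been recorded. For each $i$ we distinguish three cases.

\underline{Case 1.} Every element of $L_i$ is recorded. If $L_i$ is nonempty, then by (P3) there is a first stage which records an element, and this element is least in $L_i$. Thus $\langle X_{i,x} \rangle_{x \in L_i}$ is a definable jump hierarchy starting with $A_i$.

\underline{Case 2.} Case 1 fails, and some stage $b$ records nothing for $i$. For the first such $b$, the set $L_i \setminus D_{i,b}$ is nonempty and has no least element. Repeatedly choosing the numerically least available element gives a definable descending sequence in $L_i$.

\underline{Case 3.} Otherwise, each stage $b \in K$ records some $x_b$ for $i$. Then $b \mapsto x_b$ is a definable embedding of $K$ into $L_i$.

The case division and the objects in the three cases are definable uniformly in $i$. Collect them, together with $A$, into one definable set $W$. Use Lemma \ref{lem:low} to compute $d$ and $(W \oplus d)'$. In Case 3, the image of $d$ is a descending sequence in $L_i$. So $W \oplus d$ uniformly computes a solution $y$ to the given $\widehat{\ATR_2}$-instance, and $(W \oplus d)'$ uniformly computes $(A \oplus y)'$.
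\end{proof}

\section{K\"onig's duality theorem}

A \emph{K\"onig cover} of a graph is a pair $(C,M)$, where $M$ is a set of pairwise disjoint edges, $C$ consists of exactly one endpoint from each edge in $M$, and every edge of the graph has an endpoint in $C$. Thus each vertex in $C$ has a \emph{partner}, which is a neighbor outside $C$, and distinct vertices have distinct partners. Every countable bipartite graph has a K\"onig cover, by a theorem of Podewski and Steffens \cite{ps76}.

\begin{defn}
The problem $\KDT$ asks for a K\"onig cover of a given countable bipartite graph. Its restriction to graphs without cycles is denoted by $\KDTF$.
\end{defn}

\subsection{Reducing $\CUT$ to $\KDT$}

We first isolate the coding power of K\"onig covers.

\begin{defn}
A \emph{circuit} has the natural numbers as its \emph{gates}. It specifies a type, $\wedge$ or $\vee$, for each gate, and a relation ``$h$ is an input of $g$'' which implies $h > g$. A \emph{valuation} assigns truth values to the gates so that an $\wedge$-gate is true if and only if all of its inputs are true, and an $\vee$-gate is true if and only if some input is true.
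\end{defn}

A gate may have no inputs or infinitely many. The input relation need not be well-founded, so a circuit may have many valuations. The important restriction is that each gate is an input of only the finitely many gates before it.

\begin{lem} \label{lem:circuit}
Given a circuit, we can uniformly compute a bipartite graph such that for each of its K\"onig covers $(C,M)$, we can uniformly compute a valuation from $C$ and the circuit.
\end{lem}
\begin{proof}
We may assume that each input of a gate has the opposite type to that gate. To arrange this, renumber each gate $h$ as $2h+1$, and let $2h$ be a new gate of the opposite type whose only input is $2h+1$. Whenever $h$ was an input of a gate of the same type, use $2h$ as the input instead.

Replace each gate $g$ by a set $B_g$ of $2^g$ vertices. If $h$ is an input of $g$, join every vertex of $B_g$ to every vertex of $B_h$. The types give a bipartition of this graph. Let $(C,M)$ be a K\"onig cover.

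Each $B_g$ is contained in $C$ or disjoint from $C$. Indeed, if $u \in B_g \cap C$, then the partner of $u$ lies outside $C$ and is adjacent to all of $B_g$, which forces $B_g \subseteq C$. We claim that
\begin{equation} \label{eq:kernel}
B_g \subseteq C \quad \Leftrightarrow \quad B_h \cap C = \emptyset \text{ for some input $h$ of $g$}.
\end{equation}
The implication from right to left holds because $C$ covers all edges. Conversely, if $B_g \subseteq C$, then the vertices of $B_g$ have $2^g$ distinct partners. The sets $B_h$ with $h < g$ contain only $2^g-1$ vertices in total. So some partner lies in a set $B_h$ with $h > g$. Then $h$ is an input of $g$, and $B_h$ is disjoint from $C$.

Declare an $\vee$-gate $g$ to be true if $B_g \subseteq C$, and an $\wedge$-gate $g$ to be true if $B_g \cap C = \emptyset$. All other gates are false. Since types alternate, \eqref{eq:kernel} says that this is a valuation.
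\end{proof}

The next proof treats a sentence and its negation as separate unknowns of a monotone system, and looks for the levels at which they fail to have opposite values. This idea is due to Avigad \cite{avigad96}; see also \cite[Section 3]{sy}. His system is not a circuit in our sense, since an unknown may be read infinitely often. We therefore make infinitely many copies of each unknown. As with the trees in \cite{goh19}, different copies may receive different values. But we can now add gates which detect this.

\begin{thm} \label{thm:CUT_KDT}
$\CUT \leq_W \KDT$.
\end{thm}
\begin{proof}
We are given $(L,A,\Theta)$. Consider the sentences of first-order arithmetic with set symbols $Y$ and $A$, written with negations only in front of atomic formulas. Let $\overline{\phi}$ be the negation of $\phi$, brought into this form by De Morgan's laws. We assume that $\Theta$ is in this form too.

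Let $V$ be the set of pairs $v = (b,\phi)$, where $b \in L$ and $\phi$ is such a sentence. We call $b$ the \emph{level} of $v$, and put $\overline{v} = (b,\overline{\phi})$. The intended meaning of $v$ is that $\phi$ holds when $Y = H_{<b}$. Each $v = (b,\phi)$ has a type and a set of \emph{components}:
\begin{itemize}
\item If $\phi$ is a conjunction or a universal sentence, then $v$ has type $\wedge$. Its components are the $(b,\psi)$ where $\psi$ is a conjunct or a numerical instance of $\phi$, respectively.
\item If $\phi$ is a true literal which does not mention $Y$, then $v$ has type $\wedge$ and no components.
\item If $\phi$ is $t \in Y$, then $v$ has type $\vee$. If the value of $t$ is $\langle a,n \rangle$ with $a <_L b$, its only component is $(a,\Theta(n,a,Y,A))$. Otherwise it has no components.
\item In all other cases, one of the above clauses applies to $\overline{v}$. Then $v$ has the opposite type to $\overline{v}$, and its components are the $\overline{w}$ such that $w$ is a component of $\overline{v}$.
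\end{itemize}

Code the elements of $V$ by numbers, and let $|v|$ be the smaller of the codes of $v$ and $\overline{v}$. Let $V_0 = V$. For $b \in L$, let $V_{b+1}$ be the set of $v$ of level $\leq_L b$, and for $b \notin L$ let $V_{b+1} = \emptyset$. (Here $b+1$ is the successor in $\N$.) Our circuit has the following gates, for $v \in V$ and $i \in \N$:
\begin{itemize}
\item a \emph{copy} $[v,s]$ of $v$ for each $s \geq |v|$, which has the type of $v$, and whose inputs are all copies $[w,t]$ such that $w$ is a component of $v$ and $t > s$;
\item $\all_v = \bigwedge_{s \geq |v|} [v,s]$ and $\some_v = \bigvee_{s \geq |v|} [v,s]$;
\item $p_v = \all_v \vee \all_{\overline{v}}$ and $q_v = \some_v \wedge \some_{\overline{v}}$;
\item $P_i = \bigwedge\{p_v: v \in V_i, |v| \geq i\}$ and $Q_i = \bigvee\{q_v: v \in V_i, |v| \geq i\}$.
\end{itemize}
Assign the weights $3s+3$, $3|v|+2$, $3|v|+1$ and $3i$ to the gates in these four lines, respectively. Each input of a gate has greater weight than the gate. There are finitely many gates of each weight, and we can compute the list of them. Numbering the gates in order of weight, we obtain a circuit which is uniformly computable from $(L,A,\Theta)$. By Lemma \ref{lem:circuit}, $\KDT$ gives us a valuation.

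For the backward functional, call $v$ \emph{settled} if all copies of $v$ have the same value $\val(v)$, and all copies of $\overline{v}$ have the opposite value. We make two observations.
\begin{enumerate}
\item If all components of $v$ are settled, then $v$ is settled, and $\val(v)$ is the conjunction or disjunction of their values, according to the type of $v$. This is because each copy of $v$ has among its inputs a copy of every component of $v$, and likewise for $\overline{v}$.
\item Uniformly in $i$, we can decide whether all of $V_i$ is settled. Indeed, $v$ is settled if and only if $p_v$ is true and $q_v$ is false. So it suffices to check that $P_i$ is true, that $Q_i$ is false, and that the finitely many $v \in V_i$ with $|v| < i$ are settled.
\end{enumerate}
By (2), we can decide which of the following cases holds.

\underline{Case 1.} All of $V$ is settled. For $b \in L$, let $H_b$ be the set of $n$ such that $\val(b,\Theta(n,b,Y,A))$ is true. By (1) and induction on $\phi$, $\val(b,\phi)$ is the truth value of $\phi$ when $Y = H_{<b}$. (The literals $t \in Y$ and $t \notin Y$ are handled by the definition of $H$, so no induction along $L$ is involved.) Hence $H$ is a $\Theta$-hierarchy on $L$ over $A$, which we output.

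\underline{Case 2.} Otherwise, let $U$ be the set of $b \in L$ such that some $v$ of level $\leq_L b$ is not settled. This is a nonempty final segment of $L$, and we can compute it by (2). Suppose that $b$ were its least element. Then everything of level $<_L b$ is settled. By (1) and induction on $\phi$, so is every $(b,\phi)$, contradicting $b \in U$. Hence $U$ is an upper cut, which we output.
\end{proof}

\subsection{Reducing $\KDT$ to $\PH$}

Let $G$ be a bipartite graph. Apply $\PH$ to $G$ and the recursion $H_b = (G \oplus H_{<b})'$, and fix a solution. Throughout this subsection, computations are relative to this solution and uniform in it. Following Simpson \cite{sim94}, we consider
\[ \M = \{S: S \leq_T H_a \text{ for some } a \in I\}. \]
A \emph{code} for $S \in \M$ is a pair $(a,e)$ such that $a \in I$ and $\Phi_e^{H_a}$ is the characteristic function of $S$. Using $Z$ and $U$, we can recognize codes and decide arithmetical statements about coded sets. The first two parts of the next lemma are essentially \cite[Lemma 1]{sim94}.

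\begin{lem} \label{lem:model}
Let $\theta$ range over arithmetical formulas with parameters from $\M$.
\begin{enumerate}
\item $\M$ contains $G$ and is closed under arithmetical definability.
\item If $\forall n\, \exists S \in \M\; \theta(n,S)$, then there is $\langle S_n \rangle_n \in \M$ such that $\forall n\; \theta(n,S_n)$.
\item Given $\theta$ and codes for its parameters, we can decide whether $\exists S \in \M\; \theta(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $H_b$ computes $G$, and computes $H_a'$ for all $a <_K b$. So (1) follows from Lemma \ref{lem:overspill}(3). For (2), the definable set
\[ \{b \in K: \forall n\, \exists S \leq_T H_b\; \theta(n,S)\} \]
contains $U$, so it contains some $b \in I$. Choose for each $n$ the witness with least $H_b$-index. This sequence lies in $\M$ by (1). For (3), apply Lemma \ref{lem:overspill}(2) to $\{b \in K: \exists S \leq_T H_b\; \theta(S)\}$.
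\end{proof}

Fix a bipartition $(X,Y)$ of $G$ which is uniformly arithmetical in $G$, say by the parity of the distance to the least vertex of each component. Below, $\Gamma$ ranges over the graphs obtained from $G$ by deleting finitely many vertices, and $N_\Gamma(W)$ is the set of vertices of $\Gamma$ with a neighbor in $W$.

\begin{defn}
A \emph{wave} in $\Gamma$ is a pair $(W,F)$, where $W \subseteq X$ is a set of vertices of $\Gamma$ and $F: N_\Gamma(W) \to W$ is an injection which sends each vertex to one of its neighbors. The vertices of $W$ outside the range of $F$ are \emph{unused}. Let $D(\Gamma)$ be the set of vertices which are unused in some wave in $\Gamma$ belonging to $\M$.

A wave is \emph{reduced} if every vertex of $W$ can be reached from an unused vertex in finitely many steps, where a step leads from $x$ to $F(y)$ for some neighbor $y$ of $x$ in $\Gamma$.
\end{defn}

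In different notation, the proofs in \cite{ams92} and \cite{sim94} take the union of all waves, and then match the remaining vertices on one side one at a time. We do the same with only the reduced waves, as in the Dulmage-Mendelsohn decomposition of a finite graph \cite{dm58}. The advantage is that a partner for each remaining vertex can be recognized by a question of the kind in Lemma \ref{lem:model}(3).

The \emph{union} of a sequence of waves $\langle (W_i,F_i) \rangle_i$ in $\Gamma$ is the pair $(\bigcup_i W_i,F)$, where $F(y) = F_i(y)$ for the least $i$ such that $y \in N_\Gamma(W_i)$. This is a wave. For suppose that $F(y) = F(y')$, and that $i \leq i'$ are the indices used for $y$ and $y'$. Then $y'$ is adjacent to $F(y) \in W_i$, so $i' = i$ and hence $y' = y$.

\begin{lem} \label{lem:reduced}
If $(W,F)$ is a reduced wave in $\Gamma$ and $x \in W$, then we can change finitely many values of $F$ to obtain a wave on $W$ in which $x$ is unused. Moreover, $D(\Gamma)$ is the union of the sets $W$ over all reduced waves $(W,F) \in \M$ in $\Gamma$.
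\end{lem}
\begin{proof}
Take a shortest sequence $x_0,\dots,x_m = x$ such that $x_0$ is unused and $x_i = F(y_i)$ for a neighbor $y_i$ of $x_{i-1}$, for $1 \leq i \leq m$. The $x_i$ are distinct, hence so are the $y_i$. Redefine $F(y_i)$ to be $x_{i-1}$. This proves the first statement, which implies that $W \subseteq D(\Gamma)$ if $(W,F) \in \M$. Conversely, suppose that $x$ is unused in some wave in $\M$. The restriction of that wave to the vertices which can be reached from $x$ is a reduced wave in $\M$ containing $x$.
\end{proof}

\begin{defn}
Let $x \in X$ be a vertex of $\Gamma$. A neighbor $y$ of $x$ in $\Gamma$ is \emph{safe for $x$ in $\Gamma$} if there is no wave $(W,F) \in \M$ in $\Gamma$ with $x \notin W$ and $y \in N_\Gamma(W)$.
\end{defn}

\begin{lem} \label{lem:safe}
Let $x \in X \setminus D(\Gamma)$ be a vertex of $\Gamma$.
\begin{enumerate}
\item Some neighbor of $x$ is safe for $x$ in $\Gamma$.
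\item If $y$ is safe for $x$ in $\Gamma$, then $y$ has no neighbor in $D(\Gamma)$, and $D(\Gamma-\{x,y\}) = D(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (1) fails. By Lemma \ref{lem:model}(2), $\M$ contains a sequence of waves in $\Gamma$, all omitting $x$, which includes a witness to the failure of safety for each neighbor of $x$. Its union $(W,F)$ lies in $\M$ and satisfies $x \notin W$ and $N_\Gamma(\{x\}) \subseteq N_\Gamma(W)$. Then $(W \cup \{x\},F)$ is a wave in which $x$ is unused, contradicting $x \notin D(\Gamma)$.

For (2), let $\Delta = \Gamma-\{x,y\}$. We use Lemma \ref{lem:reduced} throughout. If $(W,F) \in \M$ is a reduced wave in $\Gamma$, then $W \subseteq D(\Gamma)$, so $x \notin W$. By safety, $y \notin N_\Gamma(W)$, so $(W,F)$ is also a reduced wave in $\Delta$. This shows that $y$ has no neighbor in $D(\Gamma)$ and that $D(\Gamma) \subseteq D(\Delta)$.

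Conversely, let $(W,F) \in \M$ be a reduced wave in $\Delta$. Suppose that $y$ has a neighbor $x' \in W$. Change $F$ so that $x'$ is unused, and then extend it by sending $y$ to $x'$. The result is a wave in $\Gamma$ which lies in $\M$ and contradicts the safety of $y$. So $y$ has no neighbor in $W$, and $(W,F)$ is a reduced wave in $\Gamma$. Therefore $D(\Delta) \subseteq D(\Gamma)$.
\end{proof}

\begin{thm} \label{thm:KDT_PH}
$\KDT \leq_W \PH$.
\end{thm}
\begin{proof}
Let $D = D(G)$. By Lemma \ref{lem:reduced}, $y \in N_G(D)$ if and only if $y \in N_G(W)$ for some reduced wave $(W,F) \in \M$ in $G$. Being a wave and being reduced are arithmetical properties. So Lemma \ref{lem:model}(3) lets us compute both $D$ and $N_G(D)$, and decide safety in any $\Gamma$.

Enumerate all codes for reduced waves in $G$, and let $(D,F^\ast)$ be the union of this sequence of waves. (The union need not lie in $\M$.) We can compute the injection $F^\ast: N_G(D) \to D$, because we can decide whether $y \in N_G(W)$ for each coded wave $(W,F)$.

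Next, let $x_0,x_1,\dots$ list the finite or infinite set $X \setminus D$ in increasing order. Starting from $G_0 = G$, let $y_i$ be the least vertex which is safe for $x_i$ in $G_i$, and let $G_{i+1} = G_i - \{x_i,y_i\}$. By Lemma \ref{lem:safe} and induction, $D(G_i) = D$, the vertex $y_i$ exists, and $y_i \notin N_G(D)$. The $y_i$ are distinct, and we can compute them. We output
\begin{align*}
C &= N_G(D) \cup (X \setminus D), \\
M &= \{\{y,F^\ast(y)\}: y \in N_G(D)\} \cup \{\{x_i,y_i\}: x_i \in X \setminus D\}.
\end{align*}
Then $M$ is a matching and $C$ consists of one endpoint from each of its edges. An edge of $G$ either has its $X$-endpoint outside $D$ or has its $Y$-endpoint in $N_G(D)$, so $C$ is a cover.
\end{proof}

We can now close the cycle of reductions.

\begin{thm} \label{thm:main}
$\KDT \equiv_W \Lim \ast \ATR_2 \equiv_W \Lim \ast \widehat{\ATR_2} \equiv_W \CUT \equiv_W \PH$. In particular, $\ATR_2 \leq_W \KDT$.
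\end{thm}
\begin{proof}
Clearly $\Lim \ast \ATR_2 \leq_W \Lim \ast \widehat{\ATR_2}$. The reductions
\[ \Lim \ast \widehat{\ATR_2} \leq_W \PH \leq_W \CUT \leq_W \KDT \leq_W \PH \leq_W \Lim \ast \ATR_2 \]
are given by Theorems \ref{thm:PH_lower}, \ref{thm:PH_upper}, \ref{thm:CUT_KDT}, \ref{thm:KDT_PH} and \ref{thm:PH_upper}, in that order.
\end{proof}

\begin{rmk}
The graphs in Lemma \ref{lem:circuit} come with a bipartition, and the lemma uses only $C$. So the degree of $\KDT$ stays the same if a bipartition is supplied with the graph, or if we ask only for the first component of a K\"onig cover.
\end{rmk}

\subsection{Forests}

The proof of Theorem \ref{thm:KDT_PH} makes full use of the upper cut $U$. For forests a descending sequence is enough, and so we have a jump to spare.

\begin{thm} \label{thm:forest}
$\KDT \equiv_W \Lim \ast \KDTF$.
\end{thm}
\begin{proof}
The graphs constructed in \cite[Theorem 9.25]{goh19} are disjoint unions of trees, so that theorem gives $\ATR_2 \leq_W \LPO \ast \KDTF$. We have $\Lim \ast \LPO \equiv_W \Lim$, because the jump of a set computes both the answer to a $\Sigma^0_1$ question and the jump of the set joined with that answer. Hence $\KDT \leq_W \Lim \ast \ATR_2 \leq_W \Lim \ast \KDTF$.

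For the converse, we reduce $\Lim \ast \KDTF$ to $\PH$. We are given a set $p$ and a forest $G$. Root each component at its least vertex. The depth function and the child relation are arithmetical in $G$. Apply $\PH$ to $A = p \oplus G$ and the recursion $H_b = P_b \oplus Q_b$, where
\begin{align*}
P_b &= \{v: \text{some child of $v$ lies in } \textstyle\bigcup_{a <_K b} Q_a\}, \\
Q_b &= \{v: \text{every child of $v$ lies in } \textstyle\bigcup_{a <_K b} P_a\}.
\end{align*}

No $P_b$ meets any $Q_c$. Otherwise, by (P3), take the least $b$ for which there are $c$ and $v \in P_b \cap Q_c$. Some child $w$ of $v$ lies in $Q_a$ for some $a <_K b$. As $v \in Q_c$, this $w$ also lies in some $P_{c'}$, so it has a child $u$ in some $Q_{c''}$. As $w \in Q_a$, we have $u \in P_{a'}$ for some $a' <_K a$. This contradicts the choice of $b$.

Let $W$ be a definable set which codes $A$, $H$, the depth function and the child relation. Compute $d = \langle d_n \rangle_n$ and $(W \oplus d)'$ by Lemma \ref{lem:low}. We define $(C,M)$ by recursion on depth, ensuring that each vertex $v$ of depth $n$ satisfies
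\[ v \in C \Rightarrow v \notin Q_{d_n} \qquad \text{and} \qquad v \notin C \Rightarrow v \notin P_{d_n}. \]
The \emph{default rule} puts $v$ into $C$ if and only if $v \notin Q_{d_n}$. It meets both requirements, because $P_{d_n}$ and $Q_{d_n}$ are disjoint. We use it for the roots.

Suppose that we have treated a vertex $v$ of depth $n$. If $v \notin C$, then no child of $v$ lies in $Q_{d_{n+1}}$, and we put all children of $v$ into $C$. If $v \in C$, then some child of $v$ lies outside $P_{d_{n+1}}$. We leave the least such child out of $C$, match it with $v$, and use the default rule for the other children.

Every edge is covered, and each vertex in $C$ is matched with one child outside $C$. So $(C,M)$ is a K\"onig cover. It is uniformly computable from $W \oplus d$, hence $(W \oplus d)'$ uniformly computes $(A \oplus C \oplus M)'$.
\end{proof}

\subsection{Separating $\KDT$ from $\widehat{\ATR_2}$ and $\KDTF$}

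Finally we show that $\Lim$ cannot be dropped from Theorems \ref{thm:main} and \ref{thm:forest}. If it could, we would be able to extract jumps from a K\"onig cover forever, which the following theorem forbids.

\begin{thm}[Steel \cite{steel75}] \label{thm:steel}
Let $R$ be an arithmetical relation. There is no sequence of sets $\langle S_n \rangle_n$ such that for every $n$, $S_{n+1}' \leq_T S_n$ and $S_{n+1}$ is the unique $S$ satisfying $R(S_n,S)$.
\end{thm}

\begin{thm} \label{thm:separation}
There is a computable bipartite graph $G^\ast$ such that every computable instance of $\widehat{\ATR_2}$ or $\KDTF$ has a solution which computes no K\"onig cover of $G^\ast$. Hence $\KDT \nleq_c \widehat{\ATR_2}$ and $\KDT \nleq_c \KDTF$.
\end{thm}
\begin{proof}
View each partial computable function $\Phi_e$ as an attempt to name a graph. Let $(e,n,s)$ be a vertex of $G^\ast$ if $s$ is the first stage by which $\Phi_e$ has specified the vertices and edges among the numbers $\leq n$, this finite graph is bipartite, and $n$ is one of its vertices. Join the vertices $(e,n,s)$ and $(e,m,t)$ if $\Phi_e$ says that $n$ and $m$ are adjacent. Then $G^\ast$ is computable and bipartite. Every computable bipartite graph is computably isomorphic to a computable union of components of $G^\ast$. So any K\"onig cover of $G^\ast$ computes a K\"onig cover of each computable bipartite graph.

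Let $P$ be $\widehat{\ATR_2}$ or $\KDTF$, and suppose that $x$ is a computable $P$-instance all of whose solutions compute K\"onig covers of $G^\ast$. Since $\Lim \ast P \leq_W \KDT$, there is a computable bipartite graph each of whose K\"onig covers computes $y'$ for some solution $y$ to $x$. It follows that every K\"onig cover of $G^\ast$ computes the jump of some K\"onig cover of $G^\ast$.

Let $R(S,\widetilde{S})$ say that $\widetilde{S} = \Phi_e^S$, where $e$ is least such that $\Phi_e^S$ is a K\"onig cover of $G^\ast$ whose jump is computable in $S$. This relation is arithmetical. Starting from any K\"onig cover of $G^\ast$ and iterating $R$, we contradict Theorem \ref{thm:steel}.
\end{proof}

Together with Suzuki and Yokoyama's theorem \cite{sy} that $\ATR_2$ is not parallelizable, this gives

\begin{cor}
$\ATR_2 <_W \widehat{\ATR_2} <_W \KDT$ and $\KDTF <_W \KDT$.
\end{cor}

We have not determined the degree of $\KDTF$ itself. In particular, we leave open whether $\ATR_2 \leq_W \KDTF$.

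\end{document}
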